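\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\G}{\Gamma}\newcommand{\e}{\varepsilon}
\newcommand{\Sc}{\mathcal S}\newcommand{\Tc}{\mathcal T}\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}\newcommand{\Lc}{\mathcal L}\newcommand{\Zc}{\mathcal Z}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\jap}[1]{\left\langle #1\right\rangle}
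\newcommand{\Op}{\operatorname{Op}_h^w}
\newcommand{\negg}{{N_E\Gamma}}
\newcommand{\sg}{\sigma_\Gamma}\newcommand{\sn}{\sigma_{N_E\Gamma}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\II}{II}
\newcommand{\stepp}{\par\smallskip\noindent$\bullet$\quad}

\begin{document}

\title[Helmholtz equation with unbounded source: a short proof]{A short proof of the high frequency limit for the Helmholtz equation with an unbounded source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Royer proved that the outgoing solution of a damped Helmholtz equation, with a source concentrating on a possibly unbounded submanifold of $\R^n$, has a unique semiclassical measure, and he computed this measure. We give a short proof of his theorem. It does not go through the case of a bounded source and needs no WKB approximation. The main point is an asymptotic isometry formula, obtained by commuting the propagator twice with a local time function.
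\end{abstract}

\maketitle

\section{Statement of the result}

This paper is about the limit $h\to0$ in the Helmholtz equation on $\R^n$
\begin{equation}\label{helmholtz}
(H_h-E_h)u_h=S_h,\qquad H_h=P_h-ihV_2(x),\qquad P_h=-h^2\Delta+V_1(x).
\end{equation}
The source is built from a submanifold $\G\subset\R^n$ of dimension $d\in\{0,\dots,n-1\}$ with Riemannian measure $\sg$, an amplitude $A\in C^\infty(\G)$ and a Schwartz profile $S\in\Sc(\R^n)$:
\begin{equation}\label{def-source}
S_h(x)=h^{\frac{1-n-d}2}\int_\G A(z)\,S\Big(\frac{x-z}h\Big)\,d\sg(z).
\end{equation}
The problem is to find the semiclassical measure of the outgoing solution $u_h$.

\medskip

It was first studied by means of the Wigner transform: see \cite{BCKP,Cas} for a point source, \cite{Fou} for two points and \cite{CPR,WZ} for an affine subspace. For a point source and a non-trapping potential, Bony \cite{Bon} computed the measure from a WKB approximation of the propagator. Royer extended this method to bounded submanifolds and a variable absorption index, first non-negative \cite{Roy10} and then of arbitrary sign \cite{Roy14}. In \cite{Roy15} he reached unbounded submanifolds, by truncating $A$, applying these two papers and removing the truncation. Our aim is to prove the theorem of \cite{Roy15} directly.

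\medskip

Here are the assumptions. The potentials are smooth and real, and for some $\rho>0$ and all $\alpha\in\N^n$
\begin{equation}\label{hyp-V}
\abs{\partial^\alpha V_1(x)}\leq c_\alpha\jap x^{-\rho-\abs\alpha},\qquad
\abs{\partial^\alpha V_2(x)}\leq c_\alpha\jap x^{-1-\rho-\abs\alpha},
\end{equation}
where $\jap x=(1+\abs x^2)^{1/2}$. Let $p(x,\xi)=\abs\xi^2+V_1(x)$, and let $\phi^t(w)=(X(t,w),\Xi(t,w))$ be the flow of $H_p=2\xi\cdot\nabla_x-\nabla V_1\cdot\nabla_\xi$. We fix $E_0>0$, put $\Sigma=p^{-1}(\{E_0\})$, and require damping on trapped trajectories:
\begin{equation}\label{hyp-damp}
\text{if } w\in\Sigma \text{ and } \sup_{t\in\R}\abs{X(t,w)}<\infty,\text{ then }\int_0^TV_2(X(t,w))\,dt>0\text{ for some }T>0.
\end{equation}
The energies satisfy
\begin{equation}\label{hyp-E}
\Im E_h\geq0,\qquad \tilde E_h:=h^{-1}(E_h-E_0)\xrightarrow[h\to0]{}\tilde E .
\end{equation}

Let $N\G=\{(z,\xi):z\in\G,\ \xi\perp T_z\G\}$. We assume that for some $R_1>0$ and $\sigma_1\in\,]0,1[$
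\begin{equation}\label{hyp-inc}
z\cdot\xi\geq-\sigma_1\abs z\abs\xi\quad\text{whenever }(z,\xi)\in N\G\text{ and }\abs z\geq R_1,
\end{equation}
and that
\begin{equation}\label{hyp-prop}
V_1(z)\neq E_0\quad\text{for all }z\in\G.
\end{equation}
The fibers of $\negg=N\G\cap\Sigma$ over $\G$ are then spheres, or empty. We denote by $d\omega$ the Euclidean measure on a sphere (the counting measure in dimension $0$) and set $d\sn=d\omega(\xi)\,d\sg(z)$. This is the measure used in \cite{Roy15}: the metric defined there makes $\negg\to\G$ a Riemannian submersion whose fibers carry their Euclidean metric. We assume that almost no ray comes back to the source:
\begin{equation}\label{hyp-return}
\sn\big(\{w\in\negg:\phi^t(w)\in\negg\text{ for some }t>0\}\big)=0.
\end{equation}

Let $\II$ be the second fundamental form of $\G$ and $m(z)=\abs{A(z)}+\nr{d_zA}+\abs{A(z)}\nr{\II_z}$. We assume that for some $\delta>\frac12$ and $c\geq0$
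\begin{equation}\label{hyp-A}
\int_\G\jap z^\delta m\,d\sg<\infty,\qquad
\int_{\G\cap B(x,r)}\jap z^\delta m\,d\sg\leq c\,r^d\quad(x\in\R^n,\ 0<r\leq1),
\end{equation}
and that
\begin{equation}\label{hyp-bord}
\chi A\in C_0^\infty(\G)\quad\text{for all }\chi\in C_0^\infty(\R^n).
\end{equation}
In particular $\G_0=\supp A$ is closed in $\R^n$.

\medskip

We write $\nr\cdot$ for the norm of $L^2(\R^n)$, and $L^{2,\alpha}$ for the space with norm $\nr v_\alpha=\nr{\jap x^\alpha v}$. As in \cite{Roy15}, the solution is defined by the limiting absorption principle of \cite{Roy14}, which reads as follows. Under \eqref{hyp-V} and \eqref{hyp-damp}, for each $\delta>\frac12$ there are a neighborhood $J$ of $E_0$ and $h_0,C>0$ such that, for $h\leq h_0$, $\Re\zeta\in J$ and $\Im\zeta>0$, the operator $H_h-\zeta:H^2\to L^2$ is invertible and
\begin{equation}\label{resolvent}
\nr{(H_h-\zeta)^{-1}f}_{-\delta}\leq Ch^{-1}\nr f_\delta\qquad(f\in L^{2,\delta}).
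\end{equation}
Moreover $(H_h-\zeta)^{-1}f$ converges in $L^{2,-\delta}$ when $\zeta$ tends to a point of $J$. We will see that $\nr{S_h}_\delta=O(\sqrt h)$. For small $h$ we can therefore set
\begin{equation}\label{def-u}
u_h=\lim_{\eta\to0^+}(H_h-E_h-i\eta)^{-1}S_h,\qquad\text{and we have}\quad\nr{u_h}_{-\delta}=O(h^{-1/2}).
\end{equation}

Finally, $\Op$ is the Weyl quantization, $\hat S(\xi)=\int e^{-ix\cdot\xi}S(x)\,dx$, and
\begin{gather*}
\Zc_-(R,0,-\sigma)=\{(x,\xi):\abs x\geq R,\ x\cdot\xi\leq-\sigma\abs x\abs\xi\},\\
\kappa(z,\xi)=\pi(2\pi)^{d-n}\abs{A(z)}^2\abs\xi^{-1}|\hat S(\xi)|^2 .
\end{gather*}

\begin{theorem}[Royer \cite{Roy15}]\label{th}
Assume \eqref{hyp-V}--\eqref{hyp-bord}.
\begin{enumerate}[(i)]
\item There is a non-negative Radon measure $\mu$ on $\R^{2n}$ such that
\[
\innp{\Op(q)u_h}{u_h}\xrightarrow[h\to0]{}\int q\,d\mu\qquad\text{for all }q\in C_0^\infty(\R^{2n}).
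\]
\item It is the only one with the following properties.
\begin{enumerate}[a.]
\item $\supp\mu\subset\Sigma$.
\item For each $\sigma\in\,]\sigma_1,1[$ there is $R\geq0$ such that $\mu(\Zc_-(R,0,-\sigma))=0$.
\item $(H_p+2\Im\tilde E+2V_2)\mu=\kappa\,\sn$, that is, for all $q\in C_0^\infty(\R^{2n})$,
\[
\int(-H_p+2\Im\tilde E+2V_2)q\,d\mu=\int_\negg q\,\kappa\,d\sn .
\]
\end{enumerate}
\item Properties a, b and c imply that, for all $q\in C_0^\infty(\R^{2n})$,
\begin{equation}\label{expr-mu}
\int q\,d\mu=\int_0^\infty\!\!\int_\negg\kappa(w)\,q(\phi^t(w))\,e^{-2t\Im\tilde E-2\int_0^tV_2(X(s,w))\,ds}\,d\sn(w)\,dt .
\end{equation}
\end{enumerate}
\end{theorem}

In the arXiv version of \cite{Roy15}, \eqref{hyp-prop} is printed as $V_1>E_0$ on $\G$, which would make $\negg$ empty. The intended condition is $V_1<E_0$, as in \cite{Roy10}, and \eqref{hyp-prop} covers both. The restriction made there on the size of $J$ is not needed.

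\medskip

The proof rests on one identity. Let $q_t$ be the test symbol $q$ transported by the damped flow (see \eqref{def-qt}). Then, in $L^2$,
\begin{equation}\label{duhamel}
\Op(q)u_h=\frac ih\int_0^Te^{-\frac{it}h(P_h-E_h)}\Op(q_t)S_h\,dt+e^{-\frac{iT}h(P_h-E_h)}\Op(q_T)u_h+O(\sqrt h).
\end{equation}
All the symbols here are compactly supported, so the source never has to be truncated, and the propagator is that of the self-adjoint operator $P_h$. We do not describe the integral in \eqref{duhamel}; we only compute its norm. The contributions of two times $t$ and $s$ are almost orthogonal when $\abs{t-s}\gg h$, while over a time of order $h$ the propagator is a pseudodifferential operator. So this norm can be read from the semiclassical measure of the source. For large $T$ the second term is small, because $q_T$ is small on $\Sigma$ outside an incoming region, and $u_h$ is negligible in that region. Apart from the limiting absorption principle above, which is needed to state the theorem and gives only the bound in \eqref{def-u}, we use nothing beyond the standard Weyl calculus.

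Several ideas come from earlier work. Time integrals of the propagator are used in \cite{RT,Cas,Bon}. The absorption of large times by the damping is due to Royer \cite{Roy10,Roy14}, and Lemma \ref{lem-flow} is a variant of results in \cite[Section 2]{Roy14}. Parts (i) and (iii) of Lemma \ref{lem-adm}, and the way \eqref{hyp-inc} is used, are shortened forms of arguments in \cite[Section 2]{Roy15}. In the incoming region we replace the Robert--Tamura estimate \cite{RT} by a positive commutator argument, in the spirit of \cite{Mel,VZ}. Deducing decay in time from repeated commutators is classical in Mourre theory \cite{JMP}. Setting aside a small set of returning rays is a standard device in spectral asymptotics \cite{DG,SZ,Wym}. What we add is the combination of the last two ideas in Proposition \ref{prop-iso}, which together with \eqref{duhamel} replaces both the WKB analysis and the truncation. Unlike \cite{Bon,Roy10}, we obtain no description of $u_h$ by Lagrangian distributions.

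\medskip

Section \ref{sec-source} deals with the source and the incoming region, and Section \ref{sec-finite} with the integral in \eqref{duhamel}. The theorem is proved in Section \ref{sec-large}. Appendix \ref{sec-calc} lists the rules of calculus that we use. The assumptions remain true if $\rho$ or $\delta$ is decreased, so from now on
\[
2\delta=1+\rho\leq2 .
\]

\section{Estimates of the source term and incoming region}\label{sec-source}

Given functions $F_{z,h}\in\Sc(\R^n)$, measurable in $z\in\G$, we set
\[
[F_{z,h}](x)=h^{-\frac{n+d}2}\int_\G F_{z,h}\Big(\frac{x-z}h\Big)\,d\sg(z).
\]
We call a family $(g_h)$ \emph{admissible} if $g_h=[F_{z,h}]$, where each Schwartz seminorm of $F_{z,h}$ is $O(m(z))$ uniformly in $z$ and $h\in\,]0,1]$. The basic example is the normalized source
\[
f_h=h^{-1/2}S_h=[A(z)S].
\]

Let $\Pi_z$ be the orthogonal projection on $T_z\G$. For tangent fields $Z,Z'$, differentiating $\Pi Z'=Z'$ gives $(\partial_Z\Pi)Z'=\II(Z,Z')$. Since $\partial_Z\Pi$ is the sum of $(\partial_Z\Pi)\Pi$ and its adjoint, we have $\nr{d_z\Pi}\leq2\nr{\II_z}$.

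\begin{lemma}\label{lem-adm}
Let $(g_h)$ be admissible, and let $a\in C^\infty(\R^{2n})$ be bounded with all its derivatives.
\begin{enumerate}[(i)]
\item $(g_h)$ is bounded in $L^{2,\delta}$.
\item $\Op(a)g_h$ is admissible. If $a=0$ on $\G\times\R^n$, so is $h^{-1}\Op(a)g_h$.
\item If $\abs{\Pi_z\xi}\geq\e>0$ for all $(z,\xi)\in\supp a$ with $z\in\G_0$, then $\nr{\Op(a)f_h}_\delta=O(h)$.
\end{enumerate}
The bounds are uniform when $a$ ranges over a bounded set of symbols, $\e$ being fixed.
\end{lemma}

\begin{proof}
(i) By \eqref{hyp-A} the measure $\jap z^\delta m\,d\sg$ is finite, and it gives mass $O(r^d)$ to balls of any radius $r>0$. Summing over the balls $B(x,2^jh)$, $j\in\N$, we get
\begin{equation}\label{morrey}
M_h(x):=\int_\G\jap{\frac{x-z}h}^{-n-1}\jap z^\delta m(z)\,d\sg(z)\leq Ch^d .
\end{equation}
Also $\int M_h\,dx\leq Ch^n$, so $\nr{M_h}^2\leq Ch^{n+d}$. Since $\jap x\leq2\jap z\jap{(x-z)/h}$, we have $\jap x^\delta\abs{g_h}\leq Ch^{-(n+d)/2}M_h$, and (i) follows.

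(ii) The change of variables $x=z+hy$ gives $\Op(a)[F_{z,h}]=[\operatorname{Op}_1^w(a_{z,h})F_{z,h}]$, where $a_{z,h}(y,\xi)=a(z+hy,\xi)$. By Taylor's formula $a_{z,h}(y,\xi)=a(z,\xi)+h\,r_{z,h}(y,\xi)$, where $r_{z,h}$ and all its derivatives are $O(\jap y)$ uniformly in $z$ and $h$. The operators $a(z,D)$ and $\operatorname{Op}_1^w(r_{z,h})$ are thus equicontinuous on $\Sc(\R^n)$, and
\begin{equation}\label{freeze}
\Op(a)[F_{z,h}]=[a(z,D)F_{z,h}]+h\times(\text{an admissible family}).
\end{equation}
This gives both claims.

(iii) Define $Y_z\in\Sc(\R^n;T_z\G\otimes\mathbb C)$ by
\[
\hat Y_z(\xi)=-iA(z)\,a(z,\xi)\,\hat S(\xi)\,\frac{\Pi_z\xi}{\abs{\Pi_z\xi}^2},
\qquad\text{so that}\quad\divg_yY_z=A(z)\,a(z,D)S .
\]
The denominator is at least $\e^2$ on the support of $Aa$. For fixed $y$, $z\mapsto Y_z(y)$ is a tangent field on $\G$; let $F_z(y)$ be its divergence. As $\nr{d_z\Pi}\leq2\nr{\II_z}$, the Schwartz seminorms of $F_z$ are $O(m(z))$. Because $Y_z$ takes values tangent to $\G$ at $z$, for fixed $x$ we have
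\[
\divg_\G\Big(z\mapsto Y_z\Big(\frac{x-z}h\Big)\Big)=\big(F_z-h^{-1}\divg_yY_z\big)\Big(\frac{x-z}h\Big).
\]
The integral over $\G$ of the left-hand side is zero. Indeed, the field and its divergence are integrable, and by \eqref{hyp-bord} we may apply the divergence theorem after multiplying by a cut-off $\chi(z/R)$, and then let $R\to\infty$. Hence $[A(z)a(z,D)S]=h[F_z]$, and we conclude by \eqref{freeze} and (i).
\end{proof}

Next we compute the semiclassical measure of the normalized source.

\begin{proposition}\label{prop-nu}
For $a\in C_0^\infty(\R^{2n})$ we have
\[
\innp{\Op(a)f_h}{f_h}\xrightarrow[h\to0]{}\int a\,d\nu:=(2\pi)^{d-n}\int_\G\int_{N_z\G}a(z,\xi)\abs{A(z)}^2|\hat S(\xi)|^2\,d\xi\,d\sg(z).
\]
\end{proposition}

\begin{proof}
Let $k_z(y)=(2\pi)^{-n}\int e^{iy\cdot\xi}a(z,\xi)|\hat S(\xi)|^2d\xi$. These functions are bounded in $\Sc(\R^n)$. By \eqref{freeze} and Plancherel's formula,
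\[
\innp{\Op(a)f_h}{f_h}=\int_\G A(z)\bigg(h^{-d}\int_\G\overline{A(z')}\,k_z\Big(\frac{z'-z}h\Big)\,d\sg(z')\bigg)d\sg(z)+O(h).
\]
The inner expression is uniformly bounded by \eqref{morrey}, so it suffices to find its limit for fixed $z$. The points $z'$ outside a small ball around $z$ contribute $O(h^\infty)$. In this ball $\G$ is a graph over $T_z\G$. Rescaling the variable in $T_z\G$ by $h$, we obtain by dominated convergence the limit
\[
\overline{A(z)}\int_{T_z\G}k_z(y)\,dy=\overline{A(z)}\,(2\pi)^{d-n}\int_{N_z\G}a(z,\xi)|\hat S(\xi)|^2\,d\xi .\qedhere
\]
\end{proof}

We now show that $u_h$ is negligible outside the non-incoming part of the energy surface, by which we mean the closed set
\[
\Sigma_{R,\sigma}=\{(x,\xi)\in\Sigma:\abs x\leq R\ \text{ or }\ x\cdot\xi\geq-\sigma\abs x\abs\xi\}.
\]

\begin{proposition}\label{prop-inc}
For each $\sigma\in\,]\sigma_1,1[$ there is $R\geq0$ such that $\nr{\Op(q)u_h}=O(\sqrt h)$ for all $q\in C_0^\infty(\R^{2n}\setminus\Sigma_{R,\sigma})$.
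\end{proposition}

\begin{proof}
\stepp \emph{The multiplier.} Choose $\lambda$ and $k>\sqrt{E_0}$ with $\sigma_1k<\lambda<\sigma\sqrt{E_0}$, and a real $\psi\in C_0^\infty(]0,k^2[)$ with $\psi(E_0)=1$. With $r=\jap x$ and a large constant $M$, set
\[
G=-\frac{x\cdot\xi}r-\lambda-Mr^{-\rho},\qquad
b=\begin{cases}\psi(p)\,e^{-1/G}&\text{if }G>0,\\0&\text{if }G\leq0,\end{cases}\qquad B=\Op(b).
\]
The symbols $b$ and $b/G$ belong to the class $\Sc_0$ of Appendix \ref{sec-calc}. On $\supp b$ we have $G\geq0$ and
\begin{equation}\label{supp-b}
\lambda+Mr^{-\rho}+G=-\frac{x\cdot\xi}r\leq\abs\xi\leq C,
\end{equation}
with $C$ independent of $M$. So if $M$ is large, then $\abs x$ is large on $\supp b$, and there $\abs x\geq R_1$ and $\abs\xi\leq k$. For $(z,\xi)\in\supp b$ with $z\in\G$, \eqref{hyp-inc} gives
\[
\abs z\abs{\Pi_z\xi}\geq-z\cdot\xi+z\cdot(\xi-\Pi_z\xi)\geq(\lambda-\sigma_1k)\abs z .
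\]
By Lemma \ref{lem-adm}(iii) we obtain $\nr{BS_h}_\delta=O(h^{3/2})$.

\stepp \emph{A sum of squares.} Let $b_1=(V_2-r^{-2\delta})b-H_pb\in\Sc_{-1}$. Let $\ell=\xi-\frac{(x\cdot\xi)x}{r(r+1)}$, so that $\abs\ell^2=\abs\xi^2-(x\cdot\xi/r)^2$. From $H_pb=bG^{-2}H_pG$ and $2\delta=1+\rho$ we find
\[
bb_1=\Big(\frac bG\Big)^2\Big(\frac2r\abs\ell^2+r^{-2\delta}\gamma\Big),\qquad
\gamma=-2\rho M\,\frac{x\cdot\xi}r-r^\rho\,x\cdot\nabla V_1+(r^{1+\rho}V_2-1)G^2 .
\]
By \eqref{hyp-V} and \eqref{supp-b}, $\gamma\geq2\rho M\lambda-C'$ on $\supp b$, with $C'$ independent of $M$. We fix $M$ so large that $\gamma\geq1$ there. Then $bb_1=\sum_{j=0}^nc_j^2$, where the real symbols $c_0=r^{-\delta}\sqrt\gamma\,b/G$ and $c_j=\sqrt{2/r}\,\ell_j\,b/G$ belong to $\Sc_{-1/2}$. The terms of order $h$ in \eqref{product} cancel in symmetrized products, so for $v\in L^2$
\begin{equation}\label{positivity}
\Re\innp{\Op(b_1)v}{Bv}\geq\sum_{j=0}^n\nr{\Op(c_j)v}^2-Ch^2\nr v_{-\delta}^2\geq-Ch^2\nr v_{-\delta}^2 .
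\end{equation}

\stepp \emph{The estimate.} Let $\zeta=E_h+i\eta$ with $\eta>0$, and $v=(H_h-\zeta)^{-1}S_h\in H^2$. Then $\nr v_{-\delta}=O(h^{-1/2})$ uniformly in $\eta$. By \eqref{product} and \eqref{commutator},
\begin{align*}
(P_h-\zeta)Bv&=BS_h+ihBV_2v+[P_h,B]v\\
&=ih\,r^{-2\delta}Bv+ih\Op(b_1)v+\big(BS_h+h^2\Psi_{-2}v\big).
\end{align*}
Since $\delta\leq1$, the term in parentheses is $O(h^{3/2})$ in $L^{2,\delta}$. Take the scalar product with $Bv\in H^2$, and then the imaginary part. The left-hand side gives $-\Im\zeta\nr{Bv}^2\leq0$, so by \eqref{positivity}
\[
\nr{Bv}_{-\delta}^2\leq Ch+C\sqrt h\nr{Bv}_{-\delta}.
\]
Letting $\eta\to0$ we get $\nr{Bu_h}_{-\delta}=O(\sqrt h)$. By \eqref{helmholtz}, \eqref{hyp-E} and \eqref{def-u} we also have $\nr{(P_h-E_0)u_h}_{-\delta}=O(\sqrt h)$.

As $\lambda<\sigma\sqrt{E_0}$, we can choose $R$ such that $b>0$ on $\Sigma\setminus\Sigma_{R,\sigma}$. If $q$ is as in the statement, then $b^2+(p-E_0)^2>0$ on $\supp q$. Hence $q=q'b+q''(p-E_0)$ with $q',q''\in C_0^\infty(\R^{2n})$, and
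\[
\Op(q)u_h=\Op(q')Bu_h+\Op(q'')(P_h-E_0)u_h+O(h\nr{u_h}_{-\delta})=O(\sqrt h).\qedhere
\]
\end{proof}

\section{Contribution of finite times}\label{sec-finite}

Let $U(t)=e^{-\frac{it}h(P_h-E_0)}$, a unitary group. The next lemma says that the propagated source becomes almost orthogonal to the source after a time of order $h$.

\begin{lemma}\label{lem-decay}
Let $w_0=(z_0,\xi_0)\in N\G$ with $\xi_0\neq0$. There are a neighborhood $\Vc$ of $w_0$ in $\R^{2n}$ and $t_0>0$ such that
\[
\abs{\innp{U(t)\Op(a)f_h}{\Op(a')f_h}}\leq C\jap{t/h}^{-2}\qquad\text{for }\abs t\leq t_0,
\]
uniformly for $a$ and $a'$ in bounded subsets of $C_0^\infty(\Vc)$ and $C_0^\infty(\R^{2n})$.
\end{lemma}

\begin{proof}
Near $z_0$, choose a real smooth function $\varphi(x)$ which vanishes on $\G$ and has gradient $\xi_0$ at $z_0$. Since $H_p\varphi(w_0)=2\abs{\xi_0}^2\neq0$, we can solve $H_p\theta=1$ near $w_0$ with $\theta=0$ on $\{\varphi(x)=0\}$. After a cut-off, we have a real $\theta\in C_0^\infty(\R^{2n})$ which vanishes on $\G\times\R^n$ and satisfies $H_p\theta=1$ near $w_0$. Choose $\Vc$ and $t_0$ so small that $\theta\circ\phi^t=\theta+t$ on a fixed neighborhood of $\overline\Vc$ for $\abs t\leq t_0$.

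Let $g=\Op(a)f_h$, $g'=\Op(a')f_h$ and $\tau=t/h$. By Lemma \ref{lem-adm}(ii), the self-adjoint operator $\Theta=h^{-1}\Op(\theta)$ preserves admissibility. So the quantities
\[
c_{jk}=\innp{U(t)\Theta^jg}{\Theta^kg'},\qquad 0\leq j,k\leq2,
\]
are bounded. The symbol $\theta\circ\phi^t-\theta-t$ vanishes near $\supp a$, so Egorov's formula \eqref{egorov} gives
\[
\Theta U(t)\Theta^jg=U(t)(\Theta+\tau)\Theta^jg+O(h)\quad\text{in }L^2 .
\]
Thus $\tau c_{jk}=c_{j,k+1}-c_{j+1,k}+O(h)$ for $j,k\leq1$. Using this twice we get
\[
\tau^2c_{00}=c_{02}-2c_{11}+c_{20}+O(h+\abs t)=O(1).\qedhere
\]
\end{proof}

The set $V_1(\G_0)\cup\{0\}$ is compact and does not contain $E_0$. We fix an open interval $I\ni E_0$ disjoint from it. Then $\xi\neq0$ whenever $z\in\G_0$ and $p(z,\xi)\in I$.

Let $T>0$, and let $a=(a_t)_{t\in[0,T]}$ be a smooth family of symbols supported in a fixed compact set $K\subset p^{-1}(I)$. For an interval $\Tc\subset[0,T]$ we define
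\begin{align*}
W_h(\Tc,a)&=\frac1h\int_\Tc e^{-\frac{it}h(P_h-E_h)}\Op(a_t)S_h\,dt=\frac1{\sqrt h}\int_\Tc e^{it\tilde E_h}U(t)\Op(a_t)f_h\,dt,\\
\Nc(\Tc,a)&=\bigg(\int_\Tc\int_\negg e^{-2t\Im\tilde E}\abs{a_t}^2\kappa\,d\sn\,dt\bigg)^{1/2}.
\end{align*}

\begin{proposition}\label{prop-iso}
We have $\nr{W_h([0,T],a)}\to\Nc([0,T],a)$ as $h\to0$.
\end{proposition}

\begin{proof}
\stepp \emph{Computation of the limit.} We first prove that $\nr{W_h(\Tc,a)}\to\Nc(\Tc,a)$ provided that, for $s,t\in\Tc$,
\begin{equation}\label{domination}
C_h(t,s):=\innp{U(t-s)\Op(a_t)f_h}{\Op(a_s)f_h}=O\big(\jap{(t-s)/h}^{-2}\big).
\end{equation}
In the formula
\[
\nr{W_h(\Tc,a)}^2=\frac1h\int_\Tc\int_\Tc e^{it\tilde E_h}\,\overline{e^{is\tilde E_h}}\,C_h(t,s)\,dt\,ds
\]
we put $t=s+h\tau$. For fixed $\tau\in\R$ and $s$ in the interior of $\Tc$, \eqref{short-time} and Proposition \ref{prop-nu} give
\[
C_h(s+h\tau,s)\xrightarrow[h\to0]{}\int e^{-i\tau(p-E_0)}\abs{a_s}^2d\nu=\hat\varrho_s(\tau),
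\]
where, by polar coordinates in $N_z\G$,
\[
\varrho_s(\lambda)=(2\pi)^{d-n}\int_\G\int_{\{\xi\in N_z\G\,:\,p(z,\xi)=E_0+\lambda\}}\abs{a_s}^2\abs A^2|\hat S|^2\,\frac{d\omega(\xi)}{2\abs\xi}\,d\sg(z).
\]
The function $\abs{a_s}^2\abs A^2$ has compact support in $N\G\setminus\{\xi=0\}$, so $\varrho_s\in C_0^\infty(\R)$. By Fourier inversion,
\[
\int_\R\hat\varrho_s(\tau)\,d\tau=2\pi\varrho_s(0)=\int_\negg\abs{a_s}^2\kappa\,d\sn .
\]
The claim now follows from \eqref{domination} by dominated convergence in $(s,\tau)$.

\stepp \emph{Short intervals.} Cover the compact set $K_N=\{(z,\xi)\in K\cap N\G:z\in\G_0\}$ by finitely many of the neighborhoods given by Lemma \ref{lem-decay}, and let $t_0$ be the smallest of the corresponding times. Multiply $a$ by a cut-off supported in their union and equal to $1$ near $K_N$. This leaves $\Nc$ unchanged, and by Lemma \ref{lem-adm}(iii) it changes $W_h$ by $O(\sqrt h)$. We may therefore assume that $a$ is supported in this union. By a partition of unity, \eqref{domination} then holds for $\abs{t-s}\leq t_0$. The same is true, with the same $t_0$, when $a$ is replaced by $\chi a$ for any $\chi\in C^\infty(\R^{2n})$.

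\stepp \emph{The whole interval.} Let $\e>0$ and $\Lambda=K_N\cap\Sigma$. By \eqref{hyp-return} and inner regularity, there is a compact set $L\subset\Lambda$ with $\sn(\Lambda\setminus L)\leq\e$, none of whose points returns to $\negg$. Then $\phi^t(L)\cap L=\emptyset$ for all $t\neq0$. By compactness there is $\chi\in C_0^\infty(\R^{2n},[0,1])$, equal to $1$ on $L$, such that
\[
\phi^t(\supp\chi)\cap\supp\chi=\emptyset\qquad\text{for }t_0\leq\abs t\leq T .
\]
For the family $\chi a$, \eqref{egorov} shows that $C_h(t,s)=O(h^2)$ when $\abs{t-s}\geq t_0$. So $\chi a$ satisfies \eqref{domination} on all of $[0,T]$, and $\nr{W_h([0,T],\chi a)}\to\Nc([0,T],\chi a)$.

For the rest, divide $[0,T]$ into $\lceil T/t_0\rceil$ intervals $\Tc_j$ of length at most $t_0$. The first two steps give
\[
\limsup_{h\to0}\nr{W_h([0,T],(1-\chi)a)}\leq\sum_j\Nc(\Tc_j,(1-\chi)a)\leq C\sqrt\e,
\]
with $C$ independent of $\e$. Likewise $\abs{\Nc([0,T],a)-\Nc([0,T],\chi a)}\leq C\sqrt\e$. It remains to let $\e\to0$.
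\end{proof}

\section{Control of large times and proof of the theorem}\label{sec-large}

We need one fact about the classical flow.

\begin{lemma}\label{lem-flow}
Let $R\geq0$ and $\sigma\in\,]0,1[$. There is a compact set $K_0\subset\Sigma$ with the following property. For each compact $K\subset\R^{2n}$ there are $T_0,c>0$ such that, if $T\geq T_0$, $w\in\Sigma_{R,\sigma}$ and $\phi^T(w)\in K$, then
\[
w\in K_0\qquad\text{and}\qquad\int_0^TV_2(X(t,w))\,dt\geq cT .
\]
\end{lemma}

\begin{proof}
Let $G=x\cdot\xi+\lambda\jap x$ with $\sigma\sqrt{E_0}<\lambda<\sqrt{E_0}$. On $\Sigma$ we have $\abs\xi\to\sqrt{E_0}$ and $x\cdot\nabla V_1\to0$ as $\abs x\to\infty$. So there are $R_0,c_0>0$ such that, on $\Sigma\cap\{\abs x\geq R_0\}$,
\[
H_pG\geq2\abs\xi(\abs\xi-\lambda)-x\cdot\nabla V_1\geq c_0,\qquad H_p^2\abs x^2=8\abs\xi^2-4x\cdot\nabla V_1>0 .
\]
Let $M$ be an upper bound for $G$ on $\Sigma\cap\{\abs x\leq R_0\}$. The set $K_0=\Sigma_{R,\sigma}\cap\{G\leq M\}$ is compact, since $G\to+\infty$ at infinity in $\Sigma_{R,\sigma}$. If $w\in\Sigma$ and $G(w)>M$, then $G(\phi^T(w))\geq M+c_0T$ for all $T\geq0$. This proves the first assertion.

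Now let $w\in K_0$ and $\phi^T(w)\in K$. The function $\abs{X(t,w)}^2$ has no local maximum where $\abs X>R_0$. Hence $\phi^t(w)$ stays, for $t\in[0,T]$, in a compact set $K'\subset\Sigma$ independent of $w$ and $T$. For integers $L\geq1$ consider the compact sets
\[
D_L=\Big\{w':\ \phi^t(w')\in K'\text{ for }\abs t\leq L,\quad\int_0^tV_2(X(s,w'))\,ds\leq\frac1L\text{ for }0\leq t\leq L\Big\}.
\]
They decrease, and their intersection is empty by \eqref{hyp-damp}. So $D_L=\emptyset$ for some $L$. Consequently, for each $t\in[L,T-L]$ there is $t'\in\,]t,t+L]$ with $\int_t^{t'}V_2(X(s,w))\,ds>1/L$. For $T\geq2L$, start from $t=L$ and iterate. As $V_2$ is bounded, we reach $]T-L,T]$ in finitely many steps, and their number is at least $T/L-2$. Therefore
\[
\int_0^TV_2(X(t,w))\,dt\geq\frac1L\Big(\frac TL-2\Big)-2L\sup\abs{V_2}.\qedhere
\]
\end{proof}

Fix $\sigma\in\,]\sigma_1,1[$, the radius $R$ of Proposition \ref{prop-inc}, the corresponding set $K_0$, and $\chi_0\in C_0^\infty(p^{-1}(I))$ equal to $1$ near $K_0$. For $q\in C_0^\infty(p^{-1}(I))$ we set
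\begin{equation}\label{def-qt}
q_t(w)=q(\phi^t(w))\,e^{-\int_0^tV_2(X(s,w))\,ds},\qquad\text{so that}\quad\partial_tq_t=H_pq_t-V_2q_t .
\end{equation}
We abbreviate $W_h^T(q)=W_h([0,T],(q_t))$ and $\Nc^T(q)=\Nc([0,T],(q_t))$.

\begin{proposition}\label{prop-large}
Let $q\in C_0^\infty(p^{-1}(I))$ and $\e>0$. For each sufficiently large $T$ we have, as $h\to0$,
\[
\nr{\Op(q)u_h-iW_h^T(q)}\leq\e\nr{\Op(\chi_0)u_h}+O(\sqrt h).
\]
\end{proposition}

\begin{proof}
The function $v(t)=\Op(q_t)u_h$ is smooth with values in $\Sc(\R^n)$. Since $(P_h-E_h)u_h=S_h+ihV_2u_h$, we have
\[
\partial_tv+\frac ih(E_h-P_h)v=-\frac ih\Op(q_t)S_h+\Big(\Op(\partial_tq_t)-\frac ih[P_h,\Op(q_t)]+\Op(q_t)V_2\Big)u_h .
\]
By \eqref{def-qt}, the operator in parentheses is $O(h)$ from $L^{2,-\delta}$ to $L^2$, uniformly for $t\in[0,T]$. So the last term is $O(\sqrt h)$. Applying $e^{-\frac{it}h(P_h-E_h)}$, which has norm at most $1$, and integrating over $[0,T]$, we obtain \eqref{duhamel}.

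It remains to bound $\nr{\Op(q_T)u_h}$. By Lemma \ref{lem-flow}, for large $T$ the compact set $\Sigma_{R,\sigma}\cap\supp q_T$ lies in $K_0$, and $\abs{q_T}<\e/2$ on it. Take $\chi\in C_0^\infty(\R^{2n},[0,1])$ equal to $1$ near this set and supported where $\chi_0=1$ and $\abs{q_T}<\e/2$. Then
\[
\Op(q_T)u_h=\Op(\chi q_T)\Op(\chi_0)u_h+\Op((1-\chi)q_T)u_h+O(\sqrt h).
\]
The operator $\Op(\chi q_T)$ has norm at most $\e$ for small $h$, and the second term is $O(\sqrt h)$ by Proposition \ref{prop-inc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
Let $\mu$ be the non-negative Borel measure defined by the right-hand side of \eqref{expr-mu}. It is carried by $\Sigma$. That it is locally finite will be part of the proof.

\stepp \emph{Convergence.} Apply Proposition \ref{prop-large} with $q=\chi_0$ and $\e=\frac12$. Since $W_h^T(\chi_0)$ is bounded by Proposition \ref{prop-iso}, we get $\nr{\Op(\chi_0)u_h}\leq C_0$ for some $C_0$ and all small $h$. For any $q\in C_0^\infty(p^{-1}(I))$ and $\e>0$, the same two propositions then give
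\[
\limsup_{h\to0}\big|\nr{\Op(q)u_h}-\Nc^T(q)\big|\leq C_0\e\qquad\text{for all large }T .
\]
In particular $\Nc^T(q)$ is bounded in $T$. But $\Nc^T(q)^2$ increases to $\int\abs q^2d\mu$ as $T\to\infty$. Hence
\begin{equation}\label{norm-limit}
\nr{\Op(q)u_h}^2\xrightarrow[h\to0]{}\int\abs q^2\,d\mu<\infty .
\end{equation}
By Proposition \ref{prop-inc}, adding to $q$ a test symbol supported away from $\Sigma$ changes neither the limit nor the integral. So \eqref{norm-limit} holds for all $q\in C_0^\infty(\R^{2n})$, and $\mu$ is a Radon measure. If $\tilde q\in C_0^\infty(\R^{2n})$ is real and equal to $1$ near $\supp q$, then \eqref{product}, \eqref{def-u} and the polarized form of \eqref{norm-limit} give
\[
\innp{\Op(q)u_h}{u_h}=\innp{\Op(q)u_h}{\Op(\tilde q)u_h}+O(h)\xrightarrow[h\to0]{}\int q\,d\mu .
\]
This is (i).

\stepp \emph{The three properties.} Property a is clear. Let $\sigma_1<\sigma'<\sigma''<1$. By \eqref{norm-limit} and Proposition \ref{prop-inc}, $\mu$ is supported in $\Sigma_{R',\sigma'}$ for some $R'$. This set does not meet $\Zc_-(R'',0,-\sigma'')$ if $R''>R'$ is so large that $V_1<E_0$ for $\abs x\geq R''$. This gives b.

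Let $\Lc=-H_p+2\Im\tilde E+2V_2$. For $q\in C_0^\infty(\R^{2n})$ write
\[
e^{-t\Lc}q=(q\circ\phi^t)\,e^{-2t\Im\tilde E-2\int_0^tV_2(X(s,\cdot))\,ds},\qquad
\Phi(t)=\int_\negg(e^{-t\Lc}q)\,\kappa\,d\sn .
\]
We have $\partial_te^{-t\Lc}q=-e^{-t\Lc}\Lc q=-\Lc e^{-t\Lc}q$. As $q$ and $\Lc q$ are $\mu$-integrable, $\Phi$ and $\Phi'$ are integrable on $\R_+$. So $\Phi$ tends to $0$ at infinity, and $\int\Lc q\,d\mu=-\int_0^\infty\Phi'(t)\,dt=\Phi(0)$. This is c.

\stepp \emph{Uniqueness.} Let $\mu'$ be a Radon measure satisfying a, b and c. Applying c to $e^{-t\Lc}q$ and integrating in $t$, we obtain
\[
\int q\,d\mu'=\int_0^T\Phi(t)\,dt+\int e^{-T\Lc}q\,d\mu' .
\]
By a and b, $\mu'$ is carried by some $\Sigma_{R',\sigma'}$. By Lemma \ref{lem-flow} and since $\Im\tilde E\geq0$, for large $T$ the restriction of $e^{-T\Lc}q$ to this set is supported in a fixed compact set and is $O(e^{-2cT})$. So the last integral tends to $0$, and $\mu'$ is given by \eqref{expr-mu}. This proves (iii) and completes the proof of (ii).
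\end{proof}

\appendix

\section{Short review of semiclassical calculus}\label{sec-calc}

Scalar products are linear in the first variable. The Weyl quantization is
\[
\Op(a)v(x)=\frac1{(2\pi h)^n}\iint e^{\frac ih(x-y)\cdot\xi}\,a\Big(\frac{x+y}2,\xi\Big)v(y)\,dy\,d\xi .
\]
Let $\Sc_k$ be the class of symbols with $|\partial_x^\alpha\partial_\xi^\beta a|\leq C_{\alpha\beta}\jap x^{k-\abs\alpha}$. We write $\Psi_k$ for any operator $\Op(a_h)$ with $a_h$ bounded in $\Sc_k$. A symbol in $C_0^\infty(\R^{2n})$ belongs to every $\Sc_k$, and its quantization maps $\Sc'(\R^n)$ to $\Sc(\R^n)$. The following facts are standard, and uniform for symbols in bounded sets; see \cite[Chapter 4 and Theorem 5.1]{Zwo} and \cite[Sections 18.5 and 18.6]{Hor}.

\begin{enumerate}[(1)]
\item If $a$ and all its derivatives are $O(\jap x^k)$ for some $k$, then $\operatorname{Op}_1^w(a)$ is continuous on $\Sc(\R^n)$. If they are bounded, then $\Op(a)$ is bounded on $L^2$, with adjoint $\Op(\bar a)$ and norm at most $\sup\abs a+o(1)$. An operator $\Psi_k$ is bounded from $L^{2,\alpha}$ to $L^{2,\alpha-k}$, uniformly in $h$.

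\item For $a\in\Sc_k$ and $b\in\Sc_l$, with $\{a,b\}=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b$,
\begin{equation}\label{product}
\Op(a)\Op(b)=\Op\Big(ab+\frac h{2i}\{a,b\}\Big)+h^2\Psi_{k+l-2}.
\end{equation}
A product of quantizations of symbols in $\Sc_0$ is $O(h^\infty)$ on $L^2$ if two of these symbols have supports at a fixed positive distance.

\item If $a\in\Sc_k$ and $\xi$ is bounded on $\supp a$, then $P_h\Op(a)$ and $\Op(a)P_h$ are of the form $\Op(pa)+h\Psi_{k-1}$, and
\begin{equation}\label{commutator}
\frac ih[P_h,\Op(a)]=\Op(H_pa)+h^2\Psi_{k-3}.
\end{equation}
\end{enumerate}

For $a\in C_0^\infty(\R^{2n})$ and $t,\tau$ in bounded sets, (3) implies that, in operator norm on $L^2$,
\begin{align}
\Op(a)U(t)&=U(t)\Op(a\circ\phi^t)+O(h^2),\label{egorov}\\
U(h\tau)\Op(a)&=\Op\big(e^{-i\tau(p-E_0)}a\big)+O(h).\label{short-time}
\end{align}
Indeed, the derivative in $t$ of $U(t)\Op(a\circ\phi^t)U(-t)$ is $O(h^2)$, and the derivative in $\tau$ of $U(-h\tau)\Op(e^{-i\tau(p-E_0)}a)$ is $O(h)$.

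\end{document}
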